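\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title[Equality of Skew Schur Functions]
{Motzkin Words, Factorizations of Power Series and Equality of Skew Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a polynomial $u_D(z)$ to each connected skew diagram $D$. Two diagrams with $n$ diagonals have the same skew Schur function if and only if their products $u_Du_{D^*}$ agree modulo $z^n$, where $D^*$ is the rotation of $D$. The factorizations of such a product are the leaves of a binary tree, and a periodicity argument keeps this tree small. It follows that at most $n^4$ connected skew diagrams share a skew Schur function, with no restriction on their shape.

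As an application, all diagrams having a given skew Schur function can be listed, starting from one of them, in randomized polynomial time. The exact classification conjectured by McNamara and van Willigenburg remains open.
\end{abstract}

\maketitle

\section{Introduction}

The skew Schur function $s_{\lambda/\mu}$ collects a whole family of Littlewood-Richardson coefficients,
\begin{equation}
s_{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}s_\nu .
\end{equation}
It is also the character of a skew Weyl module, and a minor of the Toeplitz matrix of complete homogeneous symmetric functions. An equality $s_D=s_{D'}$ is therefore at once a set of identities among these coefficients, an isomorphism of modules and a coincidence of minors. When it holds, the diagrams $D$ and $D'$ are called \emph{equivalent}, written $D\sim D'$. Every diagram is equivalent to its rotation $D^*$ by $180$ degrees.

Billera, Thomas and van Willigenburg \cite{BTvW} determined the equivalence classes of ribbons and drew attention to the general problem. Reiner, Shaw and van Willigenburg \cite{RSvW} reduced that problem to connected diagrams and conjectured that the size of every class is a power of two. McNamara and van Willigenburg \cite[Conjecture 5.7]{MvW} then proposed a complete description: equivalent diagrams should differ by rotating factors in a suitable composition. They proved this condition sufficient under an extra hypothesis, which Olson-Harris \cite{OH} removed.

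Much less is known about necessity. It has been established for ribbons \cite{BTvW}, for diagrams with at most 20 cells \cite{MvW}, and by Jin and Li \cite{JL} for diagrams with a single maximal $2\times m$ or $m\times 2$ block. For an arbitrary diagram there are the row and column overlap conditions of \cite{RSvW}, but exponentially many diagrams can share the same overlaps. We know of no earlier subexponential bound on the size of a class that holds for all connected diagrams.

Our main result is a polynomial bound: \emph{a connected skew diagram with $n$ diagonals is equivalent to at most $n^4$ diagrams.} There are $4^{n-o(n)}$ connected diagrams with $n$ diagonals, and the ribbons of \cite{BTvW} give classes of size $n^{\log_3 2}$ for infinitely many $n$. So polynomial growth is the correct order in the worst case, as the conjectured classification predicts. The proof also yields a way to compute any class in randomized polynomial time. We do not prove either of the two conjectures above, and the exponent $4$ is presumably not the best possible.

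The method reconstructs a diagram from its two ends inward. This strategy is familiar from the turnpike problem \cite{SSL} and from the reconstruction of strings from substring compositions \cite{ADMOP}. That an ambiguity forces a symmetry, and that two symmetries force a period, is a theme of \cite[\S\S4--5]{BTvW}. Our Lemma \ref{gaps} is an operator analogue of the periodicity lemma of Fine and Wilf \cite{FW}. The difficulty for general diagrams is cancellation in the Jacobi-Trudi determinant (see \cite{JL}). We avoid it by differentiating the determinant instead of expanding it.

In Section \ref{equality} we give a necessary and sufficient condition for equivalence in terms of a product of two polynomials. Section \ref{projections} associates a projection to each diagram and finds the identities that the projections of equivalent diagrams satisfy. The main result, Theorem \ref{main}, is proved in Sections \ref{size} and \ref{technical}. Section \ref{listing} contains the algorithm and a conjecture. We first fix notation, following \cite{ECII} for symmetric functions.

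\subsection{Skew diagrams and words.}
Diagrams are taken up to translation. Let $D=\lambda/\mu$ be connected, with $k$ nonempty rows and $\mu_k=0$. It meets $n=\lambda_1+k-1$ diagonals, so $n$ is at most its number of cells. Define $I,J\subseteq[n-1]$ by
$$\{0\}\cup I=\{\mu_i-i+k : i\in[k]\},\qquad J\cup\{n\}=\{\lambda_i-i+k : i\in[k]\}.$$
In each position of $[n-1]$ write $\sU$, $\sD$, $\sN$ or $\sE$, according as it lies in $I$ only, in $J$ only, in both or in neither. The connectedness conditions $\mu_i<\lambda_{i+1}$ say exactly that no prefix of the resulting string has more $\sD$'s than $\sU$'s. The whole string has equally many of each.

We call any string with these two properties a \emph{word}, and write $|w|$ for the length of a word $w$ and $I_w,J_w$ for its two sets. We have described the classical bijection between connected diagrams with $n$ diagonals and two-colored Motzkin words of length $n-1$. The ribbons are the words in $\sN$ and $\sE$ alone. The word $w^*$ of the rotated diagram is the reversal of $w$ with $\sU$ and $\sD$ exchanged, so that $I_{w^*}=n-J_w$ and $J_{w^*}=n-I_w$.

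A \emph{block} is $\sE$, or $\sN$, or $\sU v\sD$ for a word $v$. Each word is a concatenation of blocks in exactly one way.

\subsection{Symmetric functions and power series.}
Write $s_w$ for the skew Schur function of the diagram with word $w$. The complete homogeneous symmetric functions $h_1,h_2,\ldots$ are algebraically independent. With $h_0=1$ and $h_i=0$ for $i<0$, the Jacobi-Trudi identity \cite[Theorem 7.16.1]{ECII} reads
\begin{equation}\label{JT}
s_w=\det(h_{j-i})_{j\in J_w\cup\{n\},\ i\in\{0\}\cup I_w},\qquad n=|w|+1 .
\end{equation}
We quote one further result. The bound of Theorem \ref{main} does not depend on it.

\begin{theorem}[{\cite[\S6]{RSvW}, \cite{BRvW}}]\label{irred}
The skew Schur function of a connected diagram is irreducible in $\Z[h_1,h_2,\ldots]$.
\end{theorem}

Let
$$K=\Q(h_1,h_2,\ldots),\qquad R=K[[z]],\qquad H=\sum_{i\ge0}h_iz^i\in R.$$
A series is \emph{supported on} a set of exponents if all its other coefficients are zero. It \emph{vanishes on} the set if its coefficients there are zero. Its \emph{order} is the least exponent that occurs in it.

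The \emph{reach} of $\varphi\in K$ is the largest $i$ such that $\varphi$ depends on $h_i$. All the $K$-linear functionals $f$ on $R$ that we meet kill $z^mR$ for large $m$, and the \emph{reach} of $f$ is the largest $i$ with $f(z^i)\ne0$. In both cases the reach is $0$ if there is no such $i$. \emph{Row $t$} of a $K$-linear operator $T$ on $R$ is the functional $x\mapsto[z^t]Tx$.

\section{Equality of Skew Schur Functions}\label{equality}

In this section we turn an equality of skew Schur functions into two factorizations of one power series.

\subsection{The polynomial of a word.}
Let $M_w=(h_{j-i})_{j\in J_w,\,i\in I_w}$. This matrix is block lower triangular with respect to the blocks of $w$. A block $\sE$ contributes nothing, a block $\sN$ contributes the entry $1$, and a block $\sU v\sD$ contributes the matrix (\ref{JT}) of $v$. Hence
\begin{equation}\label{detM}
\det M_w=\prod s_v\neq0,
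\end{equation}
where the product is over the blocks $\sU v\sD$ of $w$. This justifies the following definition.

\begin{definition}
For a word $w$ of length $n-1$, let $u_w\in R$ be the unique polynomial with constant term $1$ such that $u_w$ is supported on $\{0\}\cup I_w$ and $Hu_w$ vanishes on $J_w$. Set $\Phi_w=[z^n]Hu_w$.
\end{definition}

The coefficients of $u_w$ have reach less than $n$ and common denominator $\det M_w$. Thus $\Phi_w-h_n$ has reach less than $n$. Also, $\Phi_w$ is homogeneous of degree $n$ when $\deg h_i=i$. Triangularity gives, for any words $w$ and $w'$,
\begin{equation}\label{local}
u_{ww'}\equiv u_w \pmod{z^{|w|+1}}.
\end{equation}

Replace the column $i=0$ of (\ref{JT}) by the combination of all the columns given by the coefficients of $u_w$. Only the entry $\Phi_w$ survives in that column, so
\begin{equation}\label{schurcomp}
s_w=\pm\Phi_w\det M_w,\qquad \Phi_w=\frac{s_w}{\partial s_w/\partial h_n}.
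\end{equation}
In particular $n$ is the reach of $s_w$, and equivalent diagrams have the same number of diagonals.

\subsection{A product criterion.}

\begin{proposition}\label{gradient}
If $|w|=n-1$, then for all $i\ge1$
$$\frac{\partial\Phi_w}{\partial h_i}=[z^{n-i}]\,u_wu_{w^*}.$$
\end{proposition}

\begin{proof}
The polynomial $u_{w^*}-1$ is supported on $n-J_w$ and $Hu_w$ vanishes on $J_w$. Hence $\Phi_w=[z^n]Hu_wu_{w^*}$. Differentiate this with respect to $h_i$. The derivative of $u_{w^*}$ is again supported on $n-J_w$, so it contributes nothing. By symmetry neither does the derivative of $u_w$. The derivative of $H$ is $z^i$.
\end{proof}

\begin{theorem}\label{criterion}
For words $a$ and $c$ of length $n-1$ the following are equivalent:
\begin{enumerate}
\item $s_a=s_c$,
\item $\Phi_a=\Phi_c$,
\item $u_au_{a^*}\equiv u_cu_{c^*}\pmod{z^n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
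By (\ref{schurcomp}), (1) implies (2). A homogeneous function of positive degree is determined by its partial derivatives, so Proposition \ref{gradient} shows that (2) and (3) are equivalent.

If (2) holds, then $s_a\det M_c=\pm s_c\det M_a$. Now $s_a$ involves $h_n$ and $\det M_a$ does not, so Theorem \ref{irred} gives $s_a=\pm s_c$. Both functions are Schur positive, and (1) follows.
\end{proof}

\begin{example}
The square $22$ has the word $w=\sU\sD=w^*$. Here $u_w=1-(h_2/h_1)z$ and $\Phi_w=h_3-h_2^2/h_1=-s_{22}/h_1$. The coefficients of $u_w^2$ are $1$, $-2h_2/h_1$ and $h_2^2/h_1^2$. They are the derivatives of $\Phi_w$ with respect to $h_3$, $h_2$ and $h_1$.
\end{example}

It will be useful to forget that the second word in condition (3) is the rotation of the first.

\begin{definition}
Let $\rho\in R$ and $L\ge1$. An \emph{$L$-factorization} of $\rho$ is a pair $(a,b)$ of words of length $L-1$ such that $u_au_b\equiv\rho\pmod{z^L}$.
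\end{definition}

\section{Projections of Power Series}\label{projections}

We now differentiate the congruence $u_au_b\equiv\rho$ twice. The first derivative is a linear identity between two projections, and the second is a quadratic one.

\subsection{The projection of a word.}
For $x\in zR$, let $P_wx$ be the unique polynomial supported on $I_w$ such that $H(x-P_wx)$ vanishes on $J_w$. Define a $K$-linear operator $\Pi_w:R\to zR$ by
$$\Pi_w1=0,\qquad \Pi_wx=u_w^{-1}P_w(u_wx)\quad(x\in zR).$$
Both $P_w$ and $\Pi_w$ are idempotent and kill $z^{|w|+1}R$. If a block of $w$ starts at position $t$, then by triangularity both map $z^tR$ into itself. It is also immediate from the definition that
\begin{equation}\label{shift}
P_{w\sE v}(z^tx)=z^tP_vx\qquad(|w|=t-1,\ x\in zR).
\end{equation}

For $x\in zR$, let $\partial_x=\sum_i([z^i]xH)\,\partial/\partial h_i$. This is a derivation of $K$, and we apply it to series coefficientwise, so that $\partial_xH=xH$. For $\varphi\in K$ let $d\varphi$ be the functional with $d\varphi(1)=0$ and $d\varphi(x)=\partial_x\varphi$ for $x\in zR$. It has the same reach as $\varphi$. Finally, for an operator $T$ put
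$$Q_T(x,y)=T(x\,Ty+y\,Tx)-(Tx)(Ty).$$

\begin{proposition}\label{derivs}
For $x\in zR$ we have $\partial_xu_w=-P_w(xu_w)$, that is,
$$\partial_x\log u_w=-\Pi_wx.$$
If $x$ and $y$ are positive powers of $z$, then
$$\partial_x\partial_y\log u_w=Q_{\Pi_w}(x,y)-\Pi_w(xy).$$
\end{proposition}

\begin{proof}
Drop the subscript $w$. The series $\partial_x(Hu)=H(xu+\partial_xu)$ vanishes on $J$, and $\partial_xu$ is supported on $I$. This is the first assertion. The same reasoning applied to
$$\partial_x\partial_y(Hu)=H(xyu+x\,\partial_yu+y\,\partial_xu+\partial_x\partial_yu)$$
gives $\partial_x\partial_yu=u\,\Pi(x\,\Pi y+y\,\Pi x-xy)$. Divide by $u$ and subtract $(\Pi x)(\Pi y)$.
\end{proof}

\subsection{Identities between factorizations.}
The \emph{operator} of a factorization $(a,b)$ is $T=\Pi_a-\Pi_b$.

\begin{proposition}\label{quadratic}
Let $(a,b)$ and $(c,d)$ be $L$-factorizations of the same series, with operators $T$ and $T'$. Then for all $x,y\in R$,
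$$(\Pi_a+\Pi_b)x\equiv(\Pi_c+\Pi_d)x\quad\text{and}\quad Q_T(x,y)\equiv Q_{T'}(x,y)\pmod{z^L}.$$
\end{proposition}

\begin{proof}
Put $S=\Pi_a+\Pi_b$ and $S'=\Pi_c+\Pi_d$, and work modulo $z^L$. All the operators kill $z^LR$, so it suffices to treat powers of $z$. Differentiating $\log u_a+\log u_b\equiv\log u_c+\log u_d$ once gives $S\equiv S'$.

Differentiating twice gives $Q_{\Pi_a}+Q_{\Pi_b}\equiv Q_{\Pi_c}+Q_{\Pi_d}$ on positive powers of $z$. Since $2(Q_{\Pi_a}+Q_{\Pi_b})=Q_S+Q_T$, the second congruence follows for these. If $y=1$, then $Q_T(x,1)=T^2x$. As $\Pi_a$ and $\Pi_b$ are idempotent, $T^2=2S-S^2$, which settles this case as well.
\end{proof}

\begin{proposition}\label{skew}
Let $a$ and $c$ have length $n-1$, with $\Phi_a=\Phi_c$. Then $\Pi_a-\Pi_c$ is skew-adjoint on $zR$ for the bilinear form $\langle x,y\rangle=[z^n]\,Hu_au_{a^*}xy$.
\end{proposition}

\begin{proof}
The series $u_a\Pi_ax$ is supported on $I_a$, and $Hu_{a^*}(y-\Pi_{a^*}y)$ vanishes on $n-I_a$. Hence $\langle\Pi_ax,y\rangle=\langle\Pi_ax,\Pi_{a^*}y\rangle$. By symmetry this also equals $\langle x,\Pi_{a^*}y\rangle$.

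By Proposition \ref{gradient}, $c$ defines the same form. So $\Pi_{a^*}-\Pi_{c^*}$ is adjoint to $\Pi_a-\Pi_c$. By Proposition \ref{quadratic} it agrees with $\Pi_c-\Pi_a$ modulo $z^n$.
\end{proof}

\section{The Size of an Equivalence Class}\label{size}

We can now state the main result.

\begin{theorem}\label{main}
At most $n^4$ connected skew diagrams are equivalent to a given connected skew diagram with $n$ diagonals. Moreover, any $\rho\in R$ has at most $(2L)^4$ $L$-factorizations.
\end{theorem}

The skew Schur function of a disconnected diagram is the product of those of its components. Theorem \ref{irred} therefore extends the bound to all skew diagrams.

\begin{corollary}
Suppose the components of a skew diagram $D$ have $n_1,\ldots,n_r$ diagonals. Up to the placement of their components, at most $(n_1\cdots n_r)^4$ skew diagrams are equivalent to $D$.
\end{corollary}

The proof of Theorem \ref{main} has three steps. We first arrange the factorizations of $\rho$ in a binary tree. We then show that the two branches at a vertex cannot both contain closely spaced vertices. Finally we count. The first step rests on Lemmas \ref{blocks} and \ref{branching}, which are proved in Section \ref{technical}.

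\subsection{The tree of factorizations.}

\begin{lemma}\label{blocks}
Let $w$ be a word of length $t-1$, and let $X\ne X'$ be blocks, the longer of which has length $\ell+1$. Put $\Delta=[z^t](u_{wX}-u_{wX'})$, and let $\sigma$ be the reach of $\Delta$.
\begin{enumerate}
\item We have $\sigma\ge t$. In particular $\Delta\ne0$.
\item Suppose $\sigma\le\ell$. Then $\sigma=\ell$, and $X=\sU v\sD$ and $X'=\sU v'\sD$ both have length $\ell+1$, with $\Phi_v=\Phi_{v'}$. As a rational function of $h_\ell$, $\Delta$ has exactly one finite pole, at $\Phi_v=0$.
\end{enumerate}
\end{lemma}

By (1) and (\ref{local}), if two distinct words of the same length have their first different blocks at position $t$, then their polynomials first differ at $z^t$.

Now let $(a,b)\ne(c,d)$ be $L$-factorizations of $\rho$, with operators $T$ and $T'$. If $a=c$ then $u_b=u_d$ and so $b=d$. Hence $u_a$ and $u_c$ first differ at some $z^t$ with $t<L$, and $u_b$ and $u_d$ first differ there too. In all four words a block starts at position $t$. Put
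$$\Delta=[z^t](u_a-u_c)=[z^t](u_d-u_b),\qquad F=T-T',\qquad G=T+T'.$$
Let $f$ and $g$ be row $t$ of $F$ and of $G$. By Proposition \ref{quadratic}, $F\equiv2(\Pi_a-\Pi_c)$ and $G\equiv2(\Pi_a-\Pi_d)$ modulo $z^L$. Proposition \ref{derivs} then shows that $FR\subseteq z^tR$ and
\begin{equation}\label{rows}
f=-2\,d\Delta,\qquad g=-2\,d\bigl([z^t](\log u_a-\log u_d)\bigr).
\end{equation}
So the reach $\sigma$ of $f$ is that of $\Delta$, and $t\le\sigma<L$. Next,
$$2(Q_T-Q_{T'})(x,y)=F(x\,Gy+y\,Gx)+G(x\,Fy+y\,Fx)-(Fx)(Gy)-(Gx)(Fy).$$
The last two terms lie in $z^{t+1}R$. Taking the coefficient of $z^t$ in Proposition \ref{quadratic}, we obtain
\begin{equation}\label{key}
f(x\,Gy+y\,Gx)+g(x\,Fy+y\,Fx)=0\qquad(x,y\in R).
\end{equation}

\begin{lemma}\label{branching}
In this situation the reach of $g$ is less than $\sigma$.
\end{lemma}

Row $t$ of $T$ is $(g+f)/2$ and row $t$ of $T'$ is $(g-f)/2$. By Lemma \ref{branching}, both have reach $\sigma$, and their values at $z^\sigma$ are opposite. Three nonzero elements of $K$ cannot be pairwise opposite. Therefore, \emph{among factorizations whose first polynomials agree modulo $z^t$, the coefficient of $z^t$ takes at most two values.}

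Let $\cS$ be any nonempty set of $L$-factorizations of $\rho$. We build a rooted tree whose vertices are subsets of $\cS$, with $\cS$ as the root and the singletons as the leaves. If a vertex $N$ has two or more elements, let $t(N)$ be the first exponent at which the polynomials $u_a$, for $(a,b)\in N$, do not all agree. The two values of that coefficient divide $N$ into its two children.

Comparing an element of one child with an element of the other gives a functional $f_N$ as above. By (\ref{rows}) it depends only on $N$, up to sign. Write $\sigma(N)$ for its reach and put $\delta(N)=\sigma(N)-t(N)\ge0$.

Call an edge \emph{inner} if neither of its ends is a leaf. If $N_2$ is a child of $N_1$ along an inner edge, then
\begin{equation}\label{order}
t(N_1)\le\sigma(N_1)<t(N_2)\le\sigma(N_2).
\end{equation}
Indeed, in both words of an element of $N_2$ a block starts at $t(N_2)$. Its operator therefore preserves $z^{t(N_2)}R$, and row $t(N_1)$ of that operator has reach less than $t(N_2)$. We have seen that this reach is $\sigma(N_1)$. Define the \emph{gap} of the edge to be $\sigma(N_2)-t(N_1)$.

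\begin{example}
The class of the ribbon $12132$ consists of $12132$, $13212$, $21231$ and $23121$ \cite{BTvW}. Take $\cS$ to be the four corresponding pairs $(a,a^*)$. The root has $t=\sigma=1$ and separates the first two ribbons from the last two. Both of its children have $t=\sigma=3$. There are two inner edges, each with gap $2$.
\end{example}

\subsection{Symmetry implies periodicity.}
Each vertex that is not a leaf imposes a symmetry on the operators of its elements.

\begin{lemma}\label{symmetry}
Let $T$ be the operator of an element of a vertex $N$ that is not a leaf. If $x$ and $y$ have order greater than $\delta(N)$, then $f_N(x\,Ty)=-f_N(y\,Tx)$.
\end{lemma}

\begin{proof}
Apply (\ref{key}) to this element and an element of the other child of $N$. The series $x\,Fy$ and $y\,Fx$ have order greater than $\sigma(N)$, so both $f$ and $g$ kill them. Now substitute $G=2T-F$.
\end{proof}

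Two such symmetries combine to give a period, which here means a series that commutes with $T$.

\begin{lemma}\label{period}
Let $N_2$ be a child of $N_1$ along an inner edge, and write $t_i,\sigma_i,\delta_i,f_i$ for the data of $N_i$. There is a series $r$ of order $p=\sigma_2-\sigma_1$ with the following property. If $T$ is the operator of an element of $N_2$ and $y$ has order greater than $\delta_1$, then
$$T(ry)\equiv r\,Ty\pmod{z^{t_1+1}}.$$
\end{lemma}

\begin{proof}
The pairing $(x,y)\mapsto f_2(xy)$ is nondegenerate on $R/z^{\sigma_2+1}R$. So there is an $r$ with $f_1(x)=f_2(rx)$ for all $x$, and comparing reaches shows that $r$ has order $p$. By (\ref{order}) we have $\delta_2<p$, so $ry$ has order greater than $\delta_2$.

Let $m=\max(\delta_1,\delta_2)$. For any $x$ of order greater than $m$, two applications of Lemma \ref{symmetry} give
$$f_2(x\,T(ry))=-f_2(ry\,Tx)=-f_1(y\,Tx)=f_1(x\,Ty)=f_2(x\,r\,Ty).$$
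Hence $T(ry)-r\,Ty$ has order at least $\sigma_2-m=\min(t_1+p,\,t_2)$, which exceeds $t_1$.
\end{proof}

A \emph{branch} of $N$ consists of the edge from $N$ to one of its children together with all the edges below that child.

\begin{lemma}\label{gaps}
If two inner edges lie in different branches of $N$, then the sum of their gaps is at least $\sigma(N)$.
\end{lemma}

\begin{proof}
Write $t=t(N)$. Apply Lemma \ref{period} to the two edges. We obtain series $r',r''$ of orders $p',p''\ge1$, and operators $T',T''$ that come from different children of $N$. Let $\delta'$ and $\delta''$ be the values of $\delta$ at the upper ends of the edges. The gaps are then $p'+\delta'$ and $p''+\delta''$.

Suppose their sum is less than $\sigma(N)$, and let $y=z^{\sigma(N)-p'-p''}$. The order of $y$ exceeds both $\delta'$ and $\delta''$. For an operator $T$ consider
$$B(T)=T(r'r''y)-r'\,T(r''y)-r''\,T(r'y)+r'r''\,Ty .$$
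Lemma \ref{period}, applied to $y$ and to $r''y$, gives $B(T')\equiv0\pmod{z^{t+1}}$. In the same way $B(T'')\equiv0\pmod{z^{t+1}}$.

On the other hand, $F=T'-T''$ has image in $z^tR$, so the last three terms of $B(F)$ lie in $z^{t+1}R$. Thus $[z^t]B(F)=\pm f_N(r'r''y)$. This is nonzero because $r'r''y$ has order exactly $\sigma(N)$, a contradiction.
\end{proof}

\subsection{Counting the leaves.}
For a vertex $N$ that is not a leaf, put $\theta(N)=t(N)+\sigma(N)$.

\begin{lemma}\label{count}
If $|\cS|\ge2$ and $\theta\le\Theta$ throughout the tree, then $|\cS|\le\Theta^4$.
\end{lemma}

\begin{proof}
By (\ref{order}), along an inner edge $\theta$ increases by more than the gap, and so by at least $2$. By Lemma \ref{gaps}, each $N$ that is not a leaf has a branch in which every inner edge has gap at least $\sigma(N)/2\ge\theta(N)/4$. Mark one such branch at each $N$.

Follow the path from the root to a vertex $N$ that is not a leaf. Let $N_1,\ldots,N_r$ be the vertices at which it takes the marked branch, and put $N_{r+1}=N$. Let $k_0\ge0$ be the number of edges from the root to $N_1$, and let $k_i\ge1$ be the number from $N_i$ to $N_{i+1}$. The sequence $(k_0,\ldots,k_r)$ determines $N$.

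We have $\theta(N_1)\ge2(k_0+1)$ and $\theta(N_{i+1})\ge(1+k_i/4)\,\theta(N_i)$. Therefore
$$1\le\frac{\Theta^4}{16(k_0+1)^4}\prod_{i=1}^r(1+k_i/4)^{-4}.$$
Sum this over all the sequences that occur. Since
$$\sum_{k\ge0}(k+1)^{-4}<1.083,\qquad \sum_{k\ge1}(1+k/4)^{-4}=256\sum_{j\ge5}j^{-4}<0.915,$$
the number of vertices that are not leaves is at most
$$\frac{1.083}{16\,(1-0.915)}\,\Theta^4<0.8\,\Theta^4.$$
The number of leaves is one more, and $\Theta\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We always have $\theta<2L$, so the second assertion follows from Lemma \ref{count}.

For the first, let $w$ be the word of the diagram, and let $\cS$ consist of the pairs $(a,a^*)$ with $s_a=s_w$. By Theorem \ref{criterion} these are $n$-factorizations of $u_wu_{w^*}$. We may assume $|\cS|\ge2$, and it remains to show that $\theta\le n$.

At a vertex with data $t$ and $\sigma$, the operator $F\equiv2(\Pi_a-\Pi_c)$ is skew-adjoint by Proposition \ref{skew}. So
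$$\langle z^\sigma,Fz^{n-t}\rangle=-\langle Fz^\sigma,z^{n-t}\rangle=-f(z^\sigma)\ne0 .$$
As $Fz^{n-t}\in z^tR$, this forces $\sigma+t\le n$.
\end{proof}

\section{Technical Lemmas}\label{technical}

It remains to prove Lemmas \ref{blocks} and \ref{branching}. Both are easy for ribbons. The work lies in handling blocks that are longer than the part of the word before them.

\subsection{Proof of Lemma \ref{blocks}.}
We use induction on $\ell$, for all $w$ at once. Write $\kappa(X)=[z^t]u_{wX}$. Clearly $\kappa(\sE)=0$ and $\kappa(\sN)=-\Phi_w$.

For $X=\sU v\sD$, put $\bar v=w\sE v$. For any $\kappa\in K$, the polynomial $u_{\bar v}+\kappa z^tu_v$ satisfies all the conditions that define $u_{wX}$, except possibly the one at the final $\sD$. That condition reads $\Phi_{\bar v}+\kappa\Phi_v=0$. Hence
\begin{equation}\label{kappa}
\kappa(\sU v\sD)=-\Phi_{\bar v}/\Phi_v .
\end{equation}
So for $X\ne\sE$ the reach of $\kappa(X)$ is $t+|X|-1$. The derivative with respect to that variable is $-1$ if $X=\sN$, and $-1/\Phi_v$ if $X=\sU v\sD$.

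It follows that $\sigma=t+\ell$, and the lemma holds, unless $X=\sU v\sD$ and $X'=\sU v'\sD$ with $|v|=|v'|=\ell-1$ and $\Phi_v=\Phi_{v'}$. Assume we are in that case. Then
$$\Delta=-\Omega/\Phi_v,\qquad\text{where}\quad\Omega=\Phi_{\bar v}-\Phi_{\bar v'}.$$
Let the first different blocks of $v$ and $v'$ start at position $j$, so $j<\ell$. By induction,
$$\phi=u_{v'}/u_v=1+\phi_jz^j+\cdots,$$
where the reach of $\phi_j$ is at least $j$. It is also less than $\ell$.

Proposition \ref{gradient} gives $u_{v^*}\equiv\phi\,u_{v'^*}\pmod{z^\ell}$. The words $\bar v^*$ and $\bar v'^*$ begin with $v^*$ and $v'^*$. So by (\ref{local}) and Proposition \ref{gradient} again,
\begin{equation}\label{gradomega}
\frac{\partial\Omega}{\partial h_i}=[z^{t+\ell-i}]\,u_{v'^*}\,(\phi\,u_{\bar v}-u_{\bar v'})\qquad(i>t).
\end{equation}
By (\ref{local}), $u_{\bar v}\equiv u_{\bar v'}\pmod{z^{t+j}}$. The series on the right of (\ref{gradomega}) therefore begins with $\phi_jz^j$. Thus $\Omega$ has reach $t+\ell-j$, and its derivative with respect to that variable is $\phi_j$. There are three cases.
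\begin{itemize}
\item If $j<t$, then $\sigma=t+\ell-j$, which exceeds both $t$ and $\ell$.
\item If $j>t$, then $\Omega$ is nonzero and has reach less than $\ell$. So $\sigma=\ell>t$, and $\Delta$ has the stated pole.
\item If $j=t$, then $\Omega=\phi_t\Phi_v+\chi$, where $\chi$ has reach less than $\ell$. If $\chi\ne0$, then again $\sigma=\ell>t$ and $\Delta$ has the stated pole.
\end{itemize}
The next lemma completes the induction.

\begin{lemma}\label{exotic}
In the case $j=t$ we have $\Omega\ne\phi_t\Phi_v$.
\end{lemma}

\begin{proof}
Suppose equality holds. Let $A=\Pi_v-\Pi_{v'}$, so that $Ax=\partial_x\log\phi$ for $x\in zR$. The rows of $A$ before row $t$ are zero, and row $t$ is $d\phi_t$.

Let $k$ be the largest value of $m-i$ such that $[z^i]Az^m\ne0$, where $1\le i,m<\ell$. Then $\phi_t$ has reach at most $t+k$, and in particular $k\ge0$. Put
$$\psi(i)=[z^i]Az^{i+k}\qquad(1\le i<\ell-k).$$
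This function is not identically zero, and it vanishes for $i<t$. Proposition \ref{skew}, applied to $z^{i+k}$ and $z^{\ell-i}$, gives
\begin{equation}\label{antisym}
\psi(\ell-k-i)=-\psi(i).
\end{equation}
We will show that $\psi$ has period $t$. All its nonzero values then equal $\psi(t)$, which contradicts (\ref{antisym}).

Differentiate $\Omega=\phi_t\Phi_{v'}$ with respect to $h_i$ for each $i>t+k$. Using (\ref{gradomega}) and Proposition \ref{gradient}, and dividing by $u_{v'^*}$, we find
\begin{equation}\label{W}
\phi\,u_{\bar v}\equiv W\pmod{z^{\ell-k}},\qquad\text{where}\quad W=u_{\bar v'}+\phi_tz^tu_{v'} .
\end{equation}

Let $r=z^tu_v/u_{\bar v}$, take $y\in z^{k+1}R$, and put $x=ry$. Then $\partial_x\phi_t=0$. By Proposition \ref{derivs} and (\ref{shift}),
$$\partial_xu_{\bar v}=-P_{\bar v}(z^tu_vy)=-z^tu_v\,\Pi_vy,$$
and likewise
$$\partial_xW=-P_{\bar v'}(xu_{\bar v'})-\phi_tz^tP_{v'}(xu_{v'})=-P_{\bar v'}(xW).$$
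By (\ref{W}), $xW\equiv z^tu_{v'}y\pmod{z^{t+\ell}}$. Since $P_{\bar v'}$ kills $z^{t+\ell}R$, we get $\partial_xW=-z^tu_{v'}\,\Pi_{v'}y$. Also $z^tu_{v'}/W\equiv r\pmod{z^{\ell-k}}$, again by (\ref{W}).

Applying $\partial_x$ to the logarithm of (\ref{W}) now gives
$$A(ry)\equiv r\,Ay\pmod{z^{\ell-k}}.$$
Take $y=z^{i+k}$, where $i\ge1$ and $i+t<\ell-k$, and compare the coefficients of $z^{i+t}$. The series $r$ begins with $z^t$, so the maximality of $k$ yields $\psi(i+t)=\psi(i)$, as required.
\end{proof}

\subsection{Proof of Lemma \ref{branching}.}
Let $\tau$ be the reach of $g$, and suppose $\tau\ge\sigma$. Recall that $\sigma\ge t$.

Assume first that $\tau<\sigma+t$. Put $x=z^\sigma$ and $y=z^{\tau-t}$ in (\ref{key}). The series $x\,Gy$ has order greater than $\sigma$, and $x\,Fy$ has order greater than $\tau$. These two terms contribute nothing.

A block starts at $t$ in all four words, so $Gx\in z^tR$. Thus $y\,Gx=g(z^\sigma)z^\tau+\cdots$ and $y\,Fx=f(z^\sigma)z^\tau+\cdots$, and (\ref{key}) becomes
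$$f(z^\tau)g(z^\sigma)+g(z^\tau)f(z^\sigma)=0 .$$
The second summand is nonzero. The first is zero if $\tau>\sigma$ and equals the second if $\tau=\sigma$. Either way we have a contradiction.

Now assume $\tau\ge\sigma+t$. Let $\ell+1$ be the greatest length among the blocks of $a,b,c,d$ that start at $t$. Replacing $(a,b)$ and $(c,d)$ by $(b,a)$ and $(d,c)$ only changes the signs of $F$ and $G$. So we may suppose that this length occurs in $a$ or $c$.

By (\ref{rows}) and (\ref{local}) we have $\tau\le t+\ell$, whence $\sigma\le\ell$. Lemma \ref{blocks}(2) applies to $a$ and $c$. It shows that $\sigma=\ell$, so that $\tau=t+\ell$ and $t\le\ell$. It also shows that the block of $a$ is some $\sU v\sD$ of length $\ell+1$, and that $\Delta$ has a pole in $h_\ell$ at $\Phi_v=0$.

But $\Delta=[z^t](u_d-u_b)$ as well. Suppose the blocks of $b$ and $d$ at $t$ both had length at most $\ell$. The blocks before them also have length at most $\ell$, since $t\le\ell$. By (\ref{detM}) and (\ref{local}), $\Delta$ would have a denominator free of $h_\ell$, which is impossible.

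So Lemma \ref{blocks}(2) applies to $d$ and $b$ with the same $\ell$. The block of $d$ is then some $\sU v''\sD$ of length $\ell+1$, and the only finite pole of $\Delta$ in $h_\ell$ is at $\Phi_{v''}=0$. Both $\Phi_v$ and $\Phi_{v''}$ are monic and linear in $h_\ell$, so they are equal.

By (\ref{kappa}), $[z^t]u_a$ and $[z^t]u_d$ therefore have the same derivative with respect to $h_{t+\ell}$. The earlier coefficients of $u_a$ and $u_d$ have reach less than $t$. Now (\ref{rows}) gives $\tau<t+\ell$, a contradiction. \qed

\section{Listing an Equivalence Class}\label{listing}

Whether two given diagrams are equivalent can be tested by evaluating (\ref{JT}) at a random point. Finding all the diagrams equivalent to a given one is a search among exponentially many candidates. The second assertion of Theorem \ref{main} keeps this search short, because it also bounds the partial solutions that lead nowhere.

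\subsection{The algorithm.}

\begin{theorem}\label{algorithm}
There is a randomized algorithm that, given a connected skew diagram $D$ with $n$ diagonals, runs in time polynomial in $n$ and outputs the equivalence class of $D$ with probability at least $1-2^{-n}$.
\end{theorem}

\begin{proof}
Let $w$ be the word of $D$, and put $\rho=u_wu_{w^*}$. Suppose for the moment that identities in $K$ can be tested exactly.

If $s_a=s_w$, then $\det M_a=\pm\det M_w$ by (\ref{schurcomp}). By (\ref{detM}) and Theorem \ref{irred}, each block $\sU v'\sD$ of $a$ has $s_{v'}=s_v$ for some block $\sU v\sD$ of $w$. Compute the classes of these shorter words $v$ recursively. Over all levels of the recursion there is one call for each letter $\sU$ of $w$. We obtain a set $\cB$ of at most $n^4+2$ blocks, including $\sE$ and $\sN$, from which every word equivalent to $w$ is built.

Call a pair $(a,b)$ of words of lengths at most $n-1$ \emph{admissible} if
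$$u_au_b\equiv\rho\pmod{z^{m+1}},\qquad m=\min(|a|,|b|).$$
Start from the pair of empty words, and extend admissible pairs as follows.
\begin{itemize}
\item If the two words have equal length, append a block of $\cB$ to each, in all possible ways.
\item Otherwise append a block of $\cB$ to the shorter word, in all possible ways.
\end{itemize}
Keep only the admissible results. By (\ref{local}) and Theorem \ref{criterion}, the class of $w$ consists of those $a$ of length $n-1$ for which the pair $(a,a^*)$ is reached.

By Theorem \ref{main}, for each length there are at most $(2n)^4$ admissible pairs in which both words have that length. Each of them has at most $|\cB|^2$ extensions. An admissible pair with $|a|<|b|$ has at most one admissible extension $(aX,b)$, because the coefficient $[z^{|a|+1}]u_{aX}$ is prescribed and determines $X$ by Lemma \ref{blocks}(1). The same holds when $|b|<|a|$. So only polynomially many pairs are examined.

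After clearing the denominators (\ref{detM}), each test asks whether certain polynomials of degree at most $4n$ in $h_1,\ldots,h_n$ are zero. Give the $h_i$ independent random values in $[2^{Cn}]$, for a large constant $C$, and perform all the tests by linear algebra over $\Q$. By Schwartz's lemma \cite{Sch}, with probability at least $1-2^{-n}$ none of the denominators or nonzero polynomials met in the exact computation vanishes at this point. In that event the two computations agree. We halt if a denominator vanishes or the polynomial time bound is exceeded.
\end{proof}

\subsection{The shape of the tree.}
Our argument limits how often the tree of Section \ref{size} can split. It does not show that a split in one branch must be repeated in the other.

For ribbons this is true, by the classification in \cite{BTvW}. Reversing a nonsymmetric irreducible factor first changes the word at a position that depends only on that factor and on the sizes of the later factors. Different factors give different positions. We expect the same regularity in general.

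\begin{conjecture}
In the tree of an equivalence class of connected skew diagrams, the positions $t(N)$ met on the path from the root to a leaf do not depend on the leaf.
\end{conjecture}

This would make the tree a complete binary tree, and so would prove the conjecture of Reiner, Shaw and van Willigenburg \cite[Conjecture 9.1]{RSvW} for connected diagrams. A natural next step is to use all the rows of the congruence $Q_T\equiv Q_{T'}$ in Proposition \ref{quadratic}. We have used only one row at each vertex.

\begin{thebibliography}{11}

\bibitem{ADMOP} J.\ Acharya, H.\ Das, O.\ Milenkovic, A.\ Orlitsky and S.\ Pan, String reconstruction from substring compositions, {\it SIAM J. Discrete Math.} {\bf 29} (2015), 1340--1371.

\bibitem{BRvW} F.\ Barekat, V.\ Reiner and S.\ van Willigenburg, Corrigendum to ``Coincidences among skew Schur functions'', {\it Adv. Math.} {\bf 220} (2009), 1655--1656.

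\bibitem{BTvW} L.J.\ Billera, H.\ Thomas and S.\ van Willigenburg, Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions, {\it Adv. Math.} {\bf 204} (2006), 204--240.

\bibitem{FW} N.J.\ Fine and H.S.\ Wilf, Uniqueness theorems for periodic functions, {\it Proc. Amer. Math. Soc.} {\bf 16} (1965), 109--114.

\bibitem{JL} E.Y.\ Jin and S.X.\ Li, Towards equivalent thickened ribbon Schur functions, arXiv:2403.01843.

\bibitem{MvW} P.R.W.\ McNamara and S.\ van Willigenburg, Towards a combinatorial classification of skew Schur functions, {\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 4437--4470.

\bibitem{OH} N.\ Olson-Harris, Ph.D.\ thesis, University of Waterloo, 2024, Theorem 5.3.9.

\bibitem{RSvW} V.\ Reiner, K.M.\ Shaw and S.\ van Willigenburg, Coincidences among skew Schur functions, {\it Adv. Math.} {\bf 216} (2007), 118--152.

\bibitem{Sch} J.T.\ Schwartz, Fast probabilistic algorithms for verification of polynomial identities, {\it J. ACM} {\bf 27} (1980), 701--717.

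\bibitem{SSL} S.S.\ Skiena, W.D.\ Smith and P.\ Lemke, Reconstructing sets from interpoint distances, in {\it Proceedings of the Sixth Annual Symposium on Computational Geometry}, ACM, 1990, 332--339.

\bibitem{ECII} R.P.\ Stanley, {\it Enumerative Combinatorics, Vol. 2}, Cambridge University Press, Cambridge, UK, 1999.

\end{thebibliography}
\end{document}
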